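\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\par\addvspace{0.3cm}\noindent{\rm Proof. }}{\nopagebreak\mbox{}\hfill$\Box$\par\addvspace{0.25cm}}

\newcommand{\T}{\mathbb{T}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\X}{\mathbb{X}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\vp}{\varphi}\newcommand{\la}{\lambda}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\sgn}{sgn}
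\DeclareMathOperator{\trace}{trace}\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title{Fisher--Hartwig asymptotics for finite sections of operators with almost periodic diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong Szeg\H{o}--Widom theorem for operators with almost periodic diagonals requires a smooth invertible symbol. We treat symbols with zeros, poles and jumps. For diophantine frequencies we expand the determinants of the finite sections to all orders, as a sum over Fisher--Hartwig representations with quasi-periodic coefficients. The result applies to $f(H)$, where $H$ is the almost Mathieu operator with any subcritical coupling and the singularities of $f$ lie inside the Cantor spectrum, at almost any values of the integrated density of states. As a consequence, the $n^{-1/2}$ law for impenetrable bosons and for the XX chain persists in the subcritical almost Mathieu potential.
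\end{abstract}

\section{Introduction}

{\bf Toeplitz determinants with singular symbols.}
For $a\in L^1(\T)$ let $L(a)=(a_{j-k})_{j,k\in\Z}$ be the Laurent matrix of its Fourier coefficients, and let $P_n$ be the projection onto the coordinates $0,\dots,n-1$. Szeg\H{o}'s asymptotics $G^nE$ for $\det P_nL(a)P_n$ is lost if $a$ has a zero, a pole or a jump. The model for such a singularity at $\tau\in\T$ is
\begin{equation}\label{pure}
\vp_{\alpha,\beta,\tau}(t)=(1-t/\tau)^{\alpha+\beta}(1-\tau/t)^{\alpha-\beta}=|t-\tau|^{2\alpha}(-t/\tau)^\beta,\qquad \Re\alpha>-\tfrac12 .
\end{equation}
For $a=e^g\prod_j\vp_{\alpha_j,\beta_j,\tau_j}$ with smooth $g$, the Fisher--Hartwig formula \cite{FH} replaces $G^nE$ by
\[
G^n\,n^{\sum(\alpha_j^2-\beta_j^2)}\,E\,\prod_jB(\alpha_j,\beta_j),\qquad
B(\alpha,\beta)=\frac{\mathsf G(1+\alpha+\beta)\,\mathsf G(1+\alpha-\beta)}{\mathsf G(1+2\alpha)},
\]
where $\mathsf G$ is the Barnes function. The formula arose from the Ising model and from Lenard's work on impenetrable bosons \cite{Le}, and it was proved in growing generality in \cite{Wi,Ba,BS,Eh01}. The $\beta_j$ are determined only up to integers, so several terms of this kind may compete. That the leading ones must then be added was conjectured by Basor and Tracy \cite{BT} and proved by Deift, Its and Krasovsky \cite{DIK}.

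\medskip
{\bf Operators with almost periodic diagonals.}
Put $\X=\R^d/\Z^d$ and $\ip{j}=1+|j|$. Throughout, $\xi\in\R^d$ is fixed and diophantine:
\begin{equation}\label{dioph}
|e^{2\pi i\nu\cdot\xi}-1|\ge c\ip{\nu}^{-\omega},\qquad \nu\in\Z^d\setminus\{0\},
\end{equation}
for some $c,\omega>0$. We consider families $A=(A_x)_{x\in\X}$ and their determinants,
\begin{equation}\label{family}
A_x(j,k)=a_{j-k}(x+j\xi),\qquad D_n(A;x)=\det P_nA_xP_n .
\end{equation}
The section of $A_x$ over $n_1\le j,k<n_2$ has determinant $D_{n_2-n_1}(A;x+n_1\xi)$. Hence a statement which is uniform in $x$ covers all finite sections. Building on \cite{ERS}, Ehrhardt and Zhou \cite{EZ} proved a Szeg\H{o}--Widom theorem which in this notation reads
\begin{equation}\label{EZ}
D_n(A;x)=G^n\big(\Theta_1(x)\,\Theta_2(x+n\xi)+o(1)\big).
\end{equation}
It assumes that $A$ is a product of exponentials in a weighted Wiener algebra.

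We allow singular factors \eqref{pure} between two smooth operators of this kind. The {\em general version} of our limit theorem (Theorem \ref{main}) is the expansion
\begin{equation}\label{intro-main}
D_n(A;x)\sim\sum_{k}G_k^n\,n^{\Omega_k}B_k\Big(\Theta_{k,1}(x)\,\Theta_{k,2}(x+n\xi)+\sum_{l\ge1}\frac{E_{k,l}(x,x+n\xi)}{n^l}\Big).
\end{equation}
Here $k$ runs over the integer shifts of $(\beta_j)$ with sum zero. The exponents $\Omega_k$ and the Barnes factors $B_k$ are the classical ones. The functions $\Theta_{k,i}$ are smooth and are given by operator determinants.

\medskip
{\bf The almost Mathieu operator inside its spectrum.}
Our main examples are functions of the Schr\"odinger operator
\begin{equation}\label{H}
(H_xu)_j=u_{j+1}+u_{j-1}+v(x+j\xi)u_j,\qquad v\in C^\infty(\X,\R).
\end{equation}
The almost Mathieu operator is the case $d=1$, $v(x)=2\kappa\cos2\pi x$. In \cite{EZ}, formula \eqref{EZ} is applied to $H-\la$ with $\la$ outside the spectrum. We place singularities at points $\la_1,\dots,\la_r$ of the spectrum and consider $f(H)$, where
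\begin{equation}\label{f}
f=e^{\ell},\qquad \ell(\la)=\ell_0(\la)+\sum_{j=1}^r\big(2\alpha_j\log|\la-\la_j|-i\pi\beta_j\sgn(\la-\la_j)\big),\qquad \ell_0\in C^\infty(\R,\C).
\end{equation}
Let $N$ be the integrated density of states. For the almost Mathieu operator with $|\kappa|<1$ we prove \eqref{intro-main} whenever each $N(\la_j)$ is diophantine with respect to $\xi$ (Theorem \ref{schr} and Corollary \ref{amo}). If all $|\Re\beta_j|<1/2$, the expansion begins with
\begin{equation}\label{intro-amo}
D_n(f(H);x)=e^{n\int\ell\,dN}\,n^{2\sum(\alpha_j^2-\beta_j^2)}\prod_jB(\alpha_j,\beta_j)^2\,\big(\Theta_1(x)\,\Theta_2(x+n\xi)+O(n^{-\varepsilon})\big).
\end{equation}
For sectorial $f$ we show that $\Theta_1$ and $\Theta_2$ have no zeros. Thus the classical exponents and Barnes factors survive, although gaps of the spectrum accumulate at every $\la_j$. We also solve Lenard's problem in this setting: the transverse correlations of the XX chain in the quasi-periodic field decay like $n^{-1/2}$, with an amplitude that is quasi-periodic and bounded away from zero (Theorem \ref{lenard}).

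\medskip
{\bf Earlier work.}
For periodic diagonals, that is, for block Toeplitz matrices, the leading term was found by Basor, Ehrhardt and Virtanen \cite{BEV} for jumps with $|\Re\beta|<1/2$. For scalar Toeplitz determinants, expansions of the shape \eqref{intro-main} were conjectured in \cite{Ko,IA}. Quasi-periodic coefficients occur in the Fisher--Hartwig asymptotics of Hankel determinants with finitely many cuts \cite{CFWW}, where they come from a compact Riemann surface. Pfirsch and Sobolev \cite{PS} obtained the logarithmic term for spectral projections of periodic Schr\"odinger operators. In localized regimes there are area laws \cite{PSh} and exponentially decaying correlations \cite{SW}. We know of no earlier Fisher--Hartwig formula for a Schr\"odinger operator with Cantor spectrum.

\medskip
{\bf On the assumptions.}
We require more smoothness than \cite{EZ}, and finitely many frequencies. As in \cite{DIK}, we assume that $\alpha_j\pm\beta_j$ is not a negative integer. A condition on $\xi$ is needed already for \eqref{EZ}; see \cite{ERS}. The arithmetic condition on the $\la_j$ is new, and it cannot be dropped: the power law in \eqref{intro-amo} fails on a dense $G_\delta$ subset of the spectrum (Proposition \ref{baire}). We make no claim for $|\kappa|\ge1$.

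\medskip
{\bf Method of proof.}
Multiplication by an almost periodic sequence spreads a singularity at $\tau$ over the dense set $\{\tau e^{2\pi i\nu\cdot\xi}\}$. The singularities therefore cannot be isolated on small arcs, as in the localization theorem \cite{Ba} or in a Riemann--Hilbert analysis. We enlarge the matrices instead, and give each singularity its own direct summand. The smooth factors are reduced to traces, following \cite{Eh03,EZ}, up to rapidly decreasing perturbations at the two ends of the section. The effect of these perturbations is computed from an expansion of the inverse of the pure Fisher--Hartwig matrix. The sum over $k$ appears when the resulting determinant is expanded in minors, a device familiar from isomonodromic tau functions \cite{GL}.

For $f(H)$ a normal form is needed. We conjugate a stabilization of $H$, by a smooth unitary operator, to a Laurent operator plus an error which vanishes to infinite order at the singular points, from the left and from the right. Such an error survives the application of $f$. Only one Bloch wave at each $\la_j$ is used, and nothing is assumed about nearby energies.

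\medskip
{\bf Outline of the paper.}
Section 2 introduces the operators, and Section 3 treats a single singularity. The general limit theorem is proved in Section 4. Section 5 contains the normal form, and Section 6 the limit theorem for $f(H)$. Section 7 gives the applications.

\section{Algebras of operators with almost periodic diagonals}

Let $U=L(t)$, let $P$ be the projection onto the coordinates $j\ge0$, and put $Q=I-P$. Sequences may be vector valued, and matrix entries may be matrices. The components are called {\em channels}.

We identify a sequence $(u_j)$ with $\sum u_jt^j$. The rapidly decreasing sequences form $\cS=C^\infty(\T)$, and the polynomially bounded ones form the space $\cS'$ of distributions. Let $\cS_\pm\subset\cS'$ consist of the sequences which decrease rapidly as $j\to\mp\infty$. Both are convolution algebras. The pairing $\ip{u,u'}=\sum u_j\overline{u'_j}$ converges on $\cS'\times\cS$ and on $\cS_\mp\times\cS_\pm$.

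Let $\cB$ be the Fr\'echet algebra of matrices with entries $O(\ip{j-k}^{-M})$ for all $M$. Its elements preserve the spaces above and can be moved across the pairings. The matrices with entries $O(\ip j^{-M}\ip k^{-M})$ for all $M$ form an ideal $\cK\subset\cB$. If $K\in\cK$ and $\Lambda$ has polynomially bounded entries, then $K\Lambda$ is of trace class on $l^2$ with the weight $\ip j^\sigma$, for $\sigma$ large. The determinant $\det(I+K\Lambda)=\det(I+\Lambda K)$ is independent of $\sigma$. It vanishes if and only if $I+K\Lambda$ has a null vector in $\cS$.

\medskip
{\bf Smooth operators.}
Let $\cR$ be the $*$-algebra of families \eqref{family} whose symbol $\sigma_A(x,t)=\sum_m a_m(x)t^m$ belongs to $C^\infty(\X\times\T)$. We use the same letter for all matrix sizes. Note that $A_x=U^nA_{x+n\xi}U^{-n}$, and that
\[
\Tr A=\int_\X\trace A_x(0,0)\,dx
\]
is a trace on $\cR$. The topology of $\cR$ is given by the seminorms $\sup_x\|\partial_x^\nu\nabla^mA_x\|$, where $\nabla$ is the derivation $(\nabla A)(j,k)=(j-k)A(j,k)$. By Leibniz' rule, $\cR$ is closed under bounded inverses and under the holomorphic functional calculus. If $A=A^*$, Duhamel's formula shows that each seminorm of $e^{isA}$ grows polynomially in $s$. Hence $g(A)\in\cR$ for $g\in C^\infty(\R)$.

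Let $\cG$ be the group of finite products $S=e^{Z_1}\cdots e^{Z_m}$ with $Z_i\in\cR$. Such a factorization will always be considered part of the data. If $S_s$ is a $C^1$ path of invertible elements from $I$ to $S$, a fine subdivision of the path gives a factorization with
\begin{equation}\label{path}
\sum_i\Tr Z_i=\int_0^1\Tr\big(\dot S_sS_s^{-1}\big)\,ds .
\end{equation}
A smooth invertible loop $b$ whose determinant has winding number zero is a product of exponentials of smooth loops. Then $L(b)\in\cG$, and $\exp\sum\Tr Z_i$ is the geometric mean of $\det b$.

For $Z\in\cR$ put $Z^{(0)}=PZP+QZQ$. Let $Z^{(0,n)}$ be the block diagonal part of $Z$ with respect to $\Z=(-\infty,0)\cup[0,n)\cup[n,\infty)$. A sequence of matrices is called {\em negligible} if it is $O(n^{-M})$ in $\cK$ for every $M$, uniformly in $x$.

\begin{lem}\label{cut}
Let $S=\prod e^{Z_i}\in\cG$, $\Delta=\prod e^{Z_i^{(0)}}$ and $\Delta_n=\prod e^{Z_i^{(0,n)}}$. Then $\Delta^{-1}S=I+K(x)$ with $K\in C^\infty(\X,\cK)$, and
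\[
\Delta_n^{-1}S=I+K(x)+U^nK(x+n\xi)U^{-n}+\text{a negligible term}.
\]
The same holds, with another $K$, for $S\Delta^{-1}$ and $S\Delta_n^{-1}$.
\end{lem}
\begin{proof}
The matrix $C_i(x)=Z_i^{(0)}-Z_i$ belongs to $C^\infty(\X,\cK)$. Put $C_i'=U^nC_i(x+n\xi)U^{-n}$ and
\[
\Psi(s,s')=\Big(\prod_i e^{Z_i+sC_i+s'C_i'}\Big)^{-1}S .
\]
By Duhamel's formula, each term of $\partial_s\Psi$ contains a factor $C_i$. Hence $K(x)=\Psi(1,0)-I$ is as stated, and $\Psi(0,1)-I=U^nK(x+n\xi)U^{-n}$. Each term of $\partial_s\partial_{s'}\Psi$ contains a factor $C_iAC_j'$ or $C_j'AC_i$, with $A$ in a bounded subset of $\cB$. Such factors are negligible, and hence so is $\Psi(1,1)-\Psi(1,0)-\Psi(0,1)+I$. Finally, $Z_i^{(0,n)}-Z_i-C_i-C_i'$ is negligible, and therefore $\Delta_n^{-1}S-\Psi(1,1)$ is too.
\end{proof}

{\bf Fisher--Hartwig operators.}
We call a family $A$ a {\em Fisher--Hartwig operator} if, after adding identity channels,
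\begin{equation}\label{rep}
A\oplus I=S_1L(\vp)S_2,\qquad S_1,S_2\in\cG,\qquad \vp=\diag(\vp_{\alpha_j,\beta_j,\tau_j})_{j=1}^p,
\end{equation}
with $\Re\alpha_j>-1/2$. The $\tau_j$ need not be distinct, and $\alpha_j=\beta_j=0$ is allowed. The representation \eqref{rep} is {\em nondegenerate} if no $\alpha_j\pm\beta_j$ is a negative integer. Repeated use of the next lemma shows that $S_1L(a)S_2$ is a Fisher--Hartwig operator for every classical Fisher--Hartwig symbol $a$.

\begin{lem}\label{split}
Let $a$ and $a'$ be scalar functions, smooth and nonzero outside disjoint finite sets $\Sigma$ and $\Sigma'$, respectively. Let $u$ be a smooth loop in $SO(2)$, equal to $I$ near $\Sigma$ and to the rotation by $\pi/2$ near $\Sigma'$. Then
\[
u\diag(aa',1)\,u^{-1}=b\diag(a,a'),
\]
where $b$ is smooth, $\det b=1$, and $b$ is diagonal near $\Sigma\cup\Sigma'$.
\end{lem}
\begin{proof}
The equation defines $b$. It equals $\diag(a',1/a')$ near $\Sigma$ and $\diag(1/a,a)$ near $\Sigma'$.
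\end{proof}

\section{Finite sections with a single singularity}

In this section $\vp=\vp_{\alpha,\beta,\tau}$ is scalar and nondegenerate. Put $\gamma=\alpha+\beta$, $\delta=\alpha-\beta$, and
\[
\vp_+=(1-t/\tau)^\gamma\in\cS_+,\qquad \vp_-=(1-\tau/t)^\delta\in\cS_-,\qquad w=(1-t/\tau)^{-1}.
\]
The ring $\cS[w]=\cS\oplus w\C[w]$ embeds in both $\cS_+$ and $\cS_-$. In a product with a power of $\vp_\pm$ we always use the embedding in $\cS_\pm$. The elements of $w\C[w]$ are supported in $j\ge0$ under the first embedding, and in $j<0$ under the second.

\medskip
{\bf Explicit solutions.}
The formulas in this paragraph are classical; compare \cite{BS}. The Fourier coefficients of $\vp$ are
\[
\vp_k=\frac{(-1)^k\,\Gamma(1+\gamma+\delta)}{\Gamma(1+\gamma-k)\Gamma(1+\delta+k)}.
\]
For $(a,b)=(\gamma,\delta+1)$ or $(\gamma+1,\delta)$ define
\[
p_n^{a,b}(t)=\sum_{j=0}^n\frac{(a)_j}{j!}\,\frac{(b)_{n-j}}{(n-j)!}\,t^j .
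\]
In these two formulas and the next we take $\tau=1$; the general case follows by substituting $t/\tau$ for $t$. The $k$-th coefficient of $\vp p_n^{a,b}$ is $\vp_k\frac{(b)_n}{n!}\,{}_3F_2(-n,a,-\delta-k;1+\gamma-k,1-n-b;1)$. This series is balanced, and the Pfaff--Saalsch\"utz formula gives
\begin{equation}\label{saal}
(\vp p_n^{a,b})_k=(-1)^k\,\frac{\Gamma(n+1+\gamma+\delta)}{n!}\,\frac{(1+\gamma-a-k)_n}{\Gamma(n+1+\gamma-k)\,\Gamma(1+\delta+k)},
\end{equation}
first for generic parameters and then by continuity. It vanishes for $1\le k\le n$ if $a=\gamma$, and for $0\le k<n$ if $a=\gamma+1$.

Thus the monic multiples of the $p_m^{\gamma+1,\delta}$, together with the same polynomials for the transposed matrix, give a triangular factorization of the inverse of $T_n=P_nL(\vp)P_n$. It follows that $\|T_n^{-1}\|$ grows at most polynomially, and that
\begin{equation}\label{puredet}
\det T_n=\prod_{m=0}^{n-1}\frac{m!\,\Gamma(m+1+\gamma+\delta)}{\Gamma(m+1+\gamma)\Gamma(m+1+\delta)}\sim B(\alpha,\beta)\,n^{\alpha^2-\beta^2}\Big(1+\sum_{l\ge1}c_ln^{-l}\Big),
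\end{equation}
where the $c_l$ are polynomials in $\gamma,\delta$. We put
\begin{equation}\label{mu}
\mu_n=\frac{\Gamma(1+\delta)}{\Gamma(1+\gamma)}\,\tau^{-n}n^{2\beta}.
\end{equation}
Below, $C$ denotes exponents which depend on $\alpha,\beta$ but not on the order $M$ of truncation.

\begin{lem}\label{edge}
There are rows $F_n,F_n^\pm$ of length two, with $F_n$ supported in $[0,n]$ and $F_n^\pm$ in $\pm j\ge0$, such that $\vp F_n=F_n^-+t^nF_n^+$ and
\begin{equation}\label{four}
F_n\sim\vp_+^{-1}R^{(1)},\qquad F_n^-\sim\vp_-R^{(1)},\qquad t^{-n}F_n\sim\vp_-^{-1}R^{(2)},\qquad F_n^+\sim\vp_+R^{(2)}.
\end{equation}
Here $R^{(1)},R^{(2)}$ are the rows of a formal series
\[
R=\diag(1,\mu_n)\Big(I+\sum_{k\ge1}n^{-k}R_k(w)\Big)\diag(1,\mu_n)^{-1},
\]
and $R_k$ is a polynomial in $w,\gamma,\delta$ of degree at most $k$ in $w$. If the terms with $k\ge M$ are omitted, the $j$-th coefficient of each remainder in \eqref{four} is $O(n^{C-M}\ip j^{C+M})$.
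\end{lem}
\begin{proof}
Let $\tau=1$, and put
\[
F_n=\big(\Gamma(1+\delta)n^{-\delta}p_n^{\gamma,\delta+1},\ \Gamma(1+\gamma)n^{-\gamma}p_n^{\gamma+1,\delta}\big).
\]
By \eqref{saal}, $\vp F_n$ has no coefficients in $(0,n)$, and this defines $F_n^\pm$. For $j\ge0$, the coefficient of $t^{-j}$ in $\vp p_n^{\gamma,\delta+1}$ is that of $\vp_-$ multiplied by
\[
\frac{\Gamma(n+1+\gamma+\delta)}{\Gamma(1+\delta)\,\Gamma(n+1)}\cdot\frac{\Gamma(n+j+1)}{\Gamma(n+j+1+\gamma)} .
\]
For $\vp p_n^{\gamma+1,\delta}$ there is an additional factor $j/(n+j)$.

By Stirling's formula, $n^{b-a}\Gamma(n\pm j+a)/\Gamma(n\pm j+b)$ has an expansion in which the coefficient of $n^{-k}$ is a polynomial in $j,a,b$ of degree at most $k$ in $j$. The remainder is $O(n^{-M}\ip j^M)$ for $0\le j\le n/2$. For $j>n/2$ the asserted bound is trivial. Multiplying the coefficients of $(1-t^{\pm1})^c$ by a polynomial in $j$ of degree $k$ amounts to applying a polynomial in $t\partial_t$. This multiplies the function by a polynomial in $w$ of degree at most $k$.

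We obtain the first expansion in \eqref{four}, with $R^{(1)}=(1+\dots,\ \mu_n^{-1}(\delta w/n+\dots))$ of the required form. We also obtain the second, with a possibly different row. To compare the rows, pair $\vp F_n=F_n^-+t^nF_n^+$ with a test function vanishing near $t=1$. The last term contributes $O(n^{-M})$ for all $M$, so the rows agree.

The other two expansions follow from the symmetry $j\leftrightarrow n-j$, $\gamma\leftrightarrow\delta$. For general $\tau$, substitute $t/\tau$ for $t$ and multiply the second entry of $F_n$ by $\tau^n$.
\end{proof}

{\bf A boundary value problem.}
Given $g,u\in\cS$, the sequence $h=T_n^{-1}P_n(g+\vp u)-u$ is the unique solution of
\begin{equation}\label{bvp}
(I-P_n)(h+u)=0,\qquad P_n(\vp h-g)=0.
\end{equation}
Take data $g=g_1+t^ng_2$ and $u=u_1+t^nu_2$, and record the solution at both ends:
\[
\Lambda_n(g_1,u_1;g_2,u_2)=\big(\vp h,\ h+u;\ t^{-n}\vp h,\ t^{-n}(h+u)\big).
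\]
The corresponding maps for the two half-lines are
\begin{equation}\label{half}
\begin{aligned}
\Lambda^{(1)}(g_1,u_1)&=(\vp_-\psi_1,\ \vp_+^{-1}\psi_1+u_1),&\qquad \psi_1&=P\vp_-^{-1}g_1-Q\vp_+u_1,\\
\Lambda^{(2)}(g_2,u_2)&=(\vp_+\psi_2,\ \vp_-^{-1}\psi_2+u_2),&\qquad \psi_2&=Q\vp_+^{-1}g_2-P\vp_-u_2.
\end{aligned}
\end{equation}
Here $\psi_1,\psi_2\in\cS$. Since $\vp_\pm$ and their inverses are triangular,
\begin{equation}\label{supp}
Q(\vp_+^{-1}\psi_1+u_1)=P(\vp_-\psi_1-g_1)=0,\qquad P(\vp_-^{-1}\psi_2+u_2)=Q(\vp_+\psi_2-g_2)=0.
\end{equation}
These relations remain true if elements of $w\C[w]$ are added to $\psi_1$ and $\psi_2$. For $k\ge1$ put
\[
v_{1,k}=(\vp_-w^k,\vp_+^{-1}w^k;0,0),\qquad v_{2,k}=(0,0;\vp_+w^k,\vp_-^{-1}w^k).
\]
For $l\ge0$ let $\pi_{i,l}$ be the functional which assigns to the data the coefficient of $w^{-l}$ in the Taylor series of $\psi_i$ at $\tau$.

\begin{prop}\label{green}
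There are formal power series $m_{kl}^{ii'}$, with coefficients polynomial in $\gamma,\delta$, such that
\[
\Lambda_n\sim\Lambda^{(1)}\oplus\Lambda^{(2)}+\sum_{i,i'=1}^2\ \sum_{k\ge1,\,l\ge0}\mu_n^{i-i'}\,n^{-k-l}\,m_{kl}^{ii'}(1/n)\ v_{i,k}\otimes\pi_{i',l}.
\]
If the powers $n^{-m}$ with $m\ge M$ are omitted, the remainder has entries $O(n^{C-M}\ip j^\sigma\ip{j'}^\sigma)$, where $\sigma$ depends on $M$.
\end{prop}
\begin{proof}
Let $\Pi$ be the projection of $\cS[w]$ onto $w\C[w]$ along $\cS$. Put $\psi=(\psi_1,\psi_2)^T$ and $c=(I-\Pi)(R^{-1}\psi)$. This is a formal series with coefficients in $\cS$, and
\begin{equation}\label{Rc}
Rc=\psi-R\,\Pi(R^{-1}\psi).
\end{equation}
The last term has coefficients in $w\C[w]$ and depends only on the Taylor series of $\psi$. In $R$ and in $R^{-1}$, every power of $w$ is accompanied by at least as many factors $1/n$. Hence the coefficient of $w^k$ in the $(i,i')$ entry of $-R\,\Pi(R^{-1}w^{-l})$ has the form $\mu_n^{i-i'}n^{-k-l}m_{kl}^{ii'}(1/n)$.

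Truncate $c$ at order $M$ and put $h=F_nc$, so that $\vp h=F_n^-c+t^nF_n^+c$. By Lemma \ref{edge}, the four sequences $h$, $F_n^-c$, $t^{-n}h$, $F_n^+c$ agree, up to $O(n^{C-M})$ in $\cS_\pm$, with the truncations of
\[
\vp_+^{-1}(Rc)_1,\qquad\vp_-(Rc)_1,\qquad\vp_-^{-1}(Rc)_2,\qquad\vp_+(Rc)_2 .
\]
By \eqref{supp} and \eqref{Rc}, both left-hand sides in \eqref{bvp} are $O(n^{C-M})$ in $l^1$. So $h$ solves \eqref{bvp} exactly for data which differ from $g,u$ by that amount. The bound on $T_n^{-1}$ shows that $h$ and $\vp h$ are within $O(n^{C-M})$ of the true solution in $l^\infty$, with a larger $C$.

At the left end the terms $t^nF_n^+c$ and $t^nu_2$ may be dropped, since they are smaller than any power of $n$ in $\cS'$. The same holds for $t^{-n}F_n^-c$ and $t^{-n}u_1$ at the right end. Inserting \eqref{Rc} gives the expansion. For fixed $M$, all estimates involve only finitely many seminorms of the data. This gives the bound on the entries.
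\end{proof}

\section{The general version of the limit theorem}

We first define the constants attached to a representation \eqref{rep}. Let $a(x)$ be the sum of $\trace Z_x(0,0)$ over all exponents $Z$ occurring in $S_1$ and $S_2$. By \eqref{dioph} there is $\eta\in C^\infty(\X)$ with $a(x)-\int a=\eta(x+\xi)-\eta(x)$. Lemma \ref{cut} gives
\begin{equation}\label{KK}
S_1=\Delta(I+K(x)),\qquad S_2=(I+K'(x))\Delta',
\end{equation}
with invertible $\Delta,\Delta'\in\cB$ commuting with $P$. Put $\mathbf K(x)=\diag(K(x),K'(x))$. Apply the definitions of Section 3 in each channel, and set
\begin{equation}\label{Theta}
G=e^{\int a},\qquad \Theta_1(x)=e^{-\eta(x)}\det\big(I+\mathbf K(x)\Lambda^{(1)}\big),\qquad \Theta_2(x)=e^{\eta(x)}\det\big(I+\mathbf K(x)\Lambda^{(2)}\big).
\end{equation}
The functions $\Theta_i$ are smooth in $x$ and entire in the $\alpha_j,\beta_j$.

\begin{lem}\label{zero}
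If $\Theta_1(x)=0$, there is $0\ne\psi\in\cS$ such that, at the phase $x$,
\[
QS_2^{-1}\vp_+^{-1}\psi=0,\qquad PS_1\vp_-\psi=0 .
\]
If $\Theta_2(x)=0$, the same holds with $P,Q$ interchanged and $\vp_+,\vp_-$ interchanged.
\end{lem}
\begin{proof}
Let $(g,u)$ be a null vector of $I+\mathbf K\Lambda^{(1)}$. Define $\psi$ by \eqref{half}, and put $u'=\vp_+^{-1}\psi+u$. Then $g=-K\vp_-\psi$ and $u=-K'u'$, that is,
\[
(I+K)\vp_-\psi=\vp_-\psi-g,\qquad (I+K')u'=\vp_+^{-1}\psi .
\]
Now use \eqref{supp} and \eqref{KK}. If $\psi$ were zero, then $g=0$ and $u=u'=0$. The second case is the same.
\end{proof}

Let $\Z_0^p=\{k\in\Z^p:\sum k_j=0\}$. For $k\in\Z_0^p$, the loop $\diag((-t/\tau_j)^{-k_j})$ has the constant determinant $\prod\tau_j^{k_j}$. Moving it into $S_2$ gives a representation of the same operator with $\beta+k$ in place of $\beta$. We denote its functions \eqref{Theta} by $\Theta_{k,1},\Theta_{k,2}$. Its other constants are
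\[
G_k=G\prod_j\tau_j^{k_j},\qquad \Omega_k=\sum_j\big(\alpha_j^2-(\beta_j+k_j)^2\big),\qquad B_k=\prod_jB(\alpha_j,\beta_j+k_j).
\]
We have $B_k=0$ exactly when this representation is degenerate. In particular, a channel with $\alpha_j=\beta_j=0$ contributes only through $k_j=0$.

\begin{thm}[General version of the limit theorem]\label{main}
Let $A$ have a nondegenerate representation \eqref{rep}. Then there are functions $E_{k,l}\in C^\infty(\X\times\X)$, with $E_{k,0}(x,y)=\Theta_{k,1}(x)\Theta_{k,2}(y)$, such that for every $M$
\[
D_n(A;x)=\sum_{\substack{k\in\Z^p_0,\ l\ge0\\ \Re\Omega_k-l>-M}}G_k^n\,B_k\,n^{\Omega_k-l}\,E_{k,l}(x,x+n\xi)+O\big(|G|^nn^{-M}\big)
\]
as $n\to\infty$, uniformly in $x\in\X$.
\end{thm}
\begin{proof}
{\em Step 1: reduction to an operator determinant.}
Put $y=x+n\xi$ and $L=L(\vp)$. By Lemma \ref{cut}, $S_1=\Delta_n(I+K_n)$ and $S_2=(I+K_n')\Delta_n'$. The factors $\Delta_n,\Delta_n'$ commute with $P_n$, and the product of the determinants of their sections is $\exp\sum_{j=0}^{n-1}a(x+j\xi)$. Hence
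\[
D_n(A;x)=G^ne^{\eta(y)-\eta(x)}\det P_n(I+K_n)L(I+K_n')P_n .
\]
Write $T=P_nT_n^{-1}P_n$. The last determinant, divided by $\det T_n$, equals
\[
\det\left(I+\begin{pmatrix}L\\ I\end{pmatrix}T\,\big(K_n,\ (I+K_n)LK_n'\big)\right)
=\det\left(I+\begin{pmatrix}LT&LTL-L\\ T&TL\end{pmatrix}\begin{pmatrix}K_n&0\\0&K_n'\end{pmatrix}\right).
\]
To get the second form, subtract the first block column, multiplied on the right by $LK_n'$, from the second. The matrix containing $T$ on the right maps $(g,u)$ to $(\vp h,h+u)$, where $h$ solves \eqref{bvp}. By the form of $K_n$ and $K_n'$,
\begin{equation}\label{exact}
D_n(A;x)=G^ne^{\eta(y)-\eta(x)}\det T_n\cdot\det(I+\mathbf K_n\Lambda_n),
\end{equation}
where $\mathbf K_n$ differs from $\mathbf K=\mathbf K(x)\oplus\mathbf K(y)$ by a negligible term.

{\em Step 2: the remainder.}
For trace class operators $X,X'$, with singular values $s_i(X)$,
\[
|\det(I+X+X')-\det(I+X)|\le\big(e^{\|X'\|_1}-1\big)\prod_i(1+s_i(X)).
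\]
Let $X$ be $\mathbf K$ times the expansion of Proposition \ref{green}, truncated at order $M'$, and let $X'=\mathbf K_n\Lambda_n-X$. On a suitable weighted space, $\|X'\|_1=O(n^{C-M'})$. Only the terms with $k+l<2\max|\Re\beta_j|$ can be unbounded in $n$. Thus $X$ is the sum of an operator with bounded trace norm and an operator of norm $O(n^C)$ whose rank is bounded independently of $M'$. The product above is therefore $O(n^{C'})$ with $C'$ independent of $M'$. As $M'$ is arbitrary, we may insert the formal expansion in \eqref{exact}.

{\em Step 3: expansion in minors.}
Index the vectors $v$ by $\mathbf a=(j,i,k)$ and the functionals $\pi$ by $\mathbf b=(j',i',l)$, where $j,j'$ are channels and $i,i'$ are ends. Let $\mathbf M$ be the matrix of the coefficients in Proposition \ref{green}; its entries vanish for $j\ne j'$. Put $X_0=I+\mathbf K(\Lambda^{(1)}\oplus\Lambda^{(2)})$. Then
\[
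\det(I+X)=\sum_{|\mathcal I|=|\mathcal I'|}(-1)^{|\mathcal I|}\det\mathbf M_{\mathcal I,\mathcal I'}\,
\det\begin{pmatrix}X_0&(\mathbf Kv_{\mathbf a})_{\mathbf a\in\mathcal I}\\(\pi_{\mathbf b})_{\mathbf b\in\mathcal I'}&0\end{pmatrix}.
\]
This is the Cauchy--Binet formula if $X_0$ is invertible, and it follows by continuity otherwise.

Let $r_{ji}$ and $c_{ji}$ count the elements of $\mathcal I$ and $\mathcal I'$ with channel $j$ and end $i$. The minor of $\mathbf M$ vanishes unless
\[
k_j:=r_{j1}-c_{j1}=c_{j2}-r_{j2}\quad\text{for all }j.
\]
The bordered matrix is a direct sum of two parts, one for each end. Its determinant vanishes unless both parts are square, that is, unless $\sum k_j=0$. In that case it is a smooth function of $x$ times a smooth function of $y$.

The minor equals $\prod_j\mu_{n,j}^{-k_j}$ times a power series in $1/n$. For a fixed channel and end, the $r$ row indices are distinct positive integers, and the $c$ column indices are distinct nonnegative integers. Their sum is at least
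\[
\tfrac12r(r+1)+\tfrac12c(c-1)=\tfrac12(r-c)(r-c+1)+rc .
\]
Summing over channels and ends, we see that the power series is divisible by $n^{-\sum k_j^2}$. Each power $n^{-m}$ receives finitely many contributions, and these are $O(n^{C\sqrt m-m})$. By \eqref{puredet}, \eqref{mu} and \eqref{exact},
\begin{equation}\label{pre}
D_n(A;x)\sim\sum_{k\in\Z_0^p}\sum_{l\ge0}G_k^n\,n^{\Omega_k-l}\,\widetilde E_{k,l}(x,x+n\xi).
\end{equation}
The coefficients are smooth in $x,y$ and continuous in the nondegenerate parameters. For $k=0$ the factors $\mu_{n,j}$ are absent. So $\widetilde E_{0,l}=B_0E_{0,l}$, where $E_{0,l}$ is entire in the $\alpha_j,\beta_j$. Only the empty minor contributes to $E_{0,0}$, which therefore equals $\Theta_1(x)\Theta_2(y)$.

{\em Step 4: the other representations.}
Define $E_{k,l}$ as the function $E_{0,l}$ of the $k$-th representation. It remains to show that $\widetilde E_{k,l}=B_kE_{k,l}$. Keep $S_1,S_2$ fixed and vary $\beta$. For generic $\beta$ all representations are nondegenerate, and the numbers $\Re\Omega_k-l$ are distinct. Then \eqref{pre}, applied to the original and to the $k$-th representation, gives two expansions of the same determinant. After division by $G^n$ their coefficients are almost periodic in $n$. An almost periodic sequence which tends to zero vanishes, so the coefficients agree. The identity extends to the given $\beta$ by continuity.
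\end{proof}

\section{A normal form for singular functions of Schr\"odinger operators}

Let $H$ be given by \eqref{H}. We call $\la\in\R$ {\em regular} if $H_xu=\la u$ has, for all $x$, a solution
\begin{equation}\label{bloch}
u_j=\tau^{-j}\phi(x+j\xi),\qquad 0\ne\phi\in C^\infty(\X),\quad\tau\in\T,
\end{equation}
such that, for some $c,\omega>0$,
\begin{equation}\label{dioph2}
|\tau^2-e^{2\pi i\nu\cdot\xi}|\ge c\ip\nu^{-\omega}\qquad\text{for all }\nu\in\Z^d .
\end{equation}

\subsection{Bloch waves}

The Wronskian $\mathsf w=u_1\bar u_0-\bar u_1u_0$ is invariant under $x\mapsto x+\xi$, hence constant. It is not zero. Otherwise $\bar u=\zeta(x)u$ with a continuous unimodular $\zeta$ satisfying $\zeta(x+\xi)=\bar\tau^2\zeta(x)$, which contradicts \eqref{dioph2}. Thus $u,\bar u$ span all solutions. In particular, no nonzero solution tends to zero at either end.

On $C^\infty(\X)$ consider the symmetric operators
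\[
(\widehat H(t)\phi)(x)=t^{-1}\phi(x+\xi)+t\phi(x-\xi)+v(x)\phi(x),\qquad t\in\T .
\]

\begin{lem}\label{formal}
If $\la$ is regular and $\|\phi\|_{L^2}=1$, there are formal power series $\phi(\theta)=\phi+\dots$ over $C^\infty(\X)$ and $e(\theta)=\la+\dots$ over $\R$ such that
\[
\widehat H(\tau e^{i\theta})\phi(\theta)=e(\theta)\phi(\theta),\qquad \|\phi(\theta)\|_{L^2}^2=1,\qquad e'(0)\ne0 .
\]
\end{lem}
\begin{proof}
Let $g\in C^\infty(\X)$ be orthogonal to $\phi$. By \eqref{dioph} and \eqref{dioph2}, the equations
\[
g_1(x+\xi)-g_1(x)=\bar\phi g/\mathsf w,\qquad \tau^{-2}g_2(x+\xi)-g_2(x)=-\phi g/\mathsf w
\]
have smooth solutions. By variation of constants, $(\widehat H(\tau)-\la)(\phi g_1+\bar\phi g_2)=g$. So the eigenvalue equation can be solved order by order, each coefficient of $e$ being chosen to make the right-hand side orthogonal to $\phi$. We then normalize $\phi(\theta)$. The series $e$ is real by symmetry, and $e'(0)=\ip{\partial_\theta\widehat H\phi,\phi}=-i\mathsf w\ne0$.
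\end{proof}

Complex conjugation gives corresponding series at $\bar\tau$, with the opposite slope. We choose the notation so that the slope is positive at $\tau$.

Fix distinct regular energies $\la_1,\dots,\la_r$. Put $\Sigma_j=\{\tau_j,\bar\tau_j\}$ and $q(\la)=\prod(\la-\la_j)$. By Borel's lemma there are $e_j\in C^\infty(\T,\R)$ and $W_j\in\cR$ such that $e_j$ and $\sigma_{W_j}$ have the Taylor series of Lemma \ref{formal} at both points of $\Sigma_j$. Since the slopes are opposite, we can arrange that $q\circ e_j$ vanishes only on $\Sigma_j$. Let $W$ be the row $(W_1,\dots,W_r)$, and let $e=\diag(e_j)$.

Let $\cN^0$ be the space of distributions whose $j$-th channel is supported in $\Sigma_j$. Let $\cN=\bigcup_k\ker q(H_x)^k$, the kernels being taken in the space of all sequences. An operator $A\in\cR$ maps the sequence $(t^{-m})_m$ to $(t^{-m}\sigma_A(x+m\xi,t))_m$. So $A$ annihilates $\cN^0$, for all $x$, if and only if the $j$-th column of $\sigma_A$ is flat on $\Sigma_j$, that is, vanishes there to infinite order. Write $\sigma_A=\sum_\nu\sigma^\nu(t)e^{2\pi i\nu\cdot x}$. Then $A^*$ annihilates $\cN^0$ if and only if the $i$-th row of each $\sigma^\nu$ is flat on $e^{2\pi i\nu\cdot\xi}\Sigma_i$.

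\begin{lem}\label{divide}
{\rm(a)} $HW=WL(e)$ on $\cN^0$, and $W\cN^0=\cN$.

{\rm(b)} If $A\in\cR$ annihilates $\cN$, then $A\in\cR\,q(H)$.
\end{lem}
\begin{proof}
(a): The symbol of $HW_j-W_jL(e_j)$ is $(\widehat H(t)-e_j(t))\sigma_{W_j}$, which is flat on $\Sigma_j$. On distributions supported in $\Sigma_j$, multiplication by $e_j-\la_j$ is surjective and locally nilpotent. Their image under $W_j$ therefore lies in $\bigcup_k\ker(H-\la_j)^k$ and is mapped onto itself by $H-\la_j$. It contains $u$ and $\bar u$, and by induction it contains every $\ker(H-\la_j)^k$.

(b): Let $\Gamma_\pm(m,m')=\pm(u_m\bar u_{m'}-\bar u_mu_{m'})/\mathsf w$ for $\pm(m-m')>0$, and let the other entries be zero. Both matrices are inverses of $H-\la_j$. They have the form \eqref{family}, and their entries are bounded together with all $x$-derivatives. The columns of $\Gamma_+-\Gamma_-$ lie in $\cN$, so $A':=A\Gamma_+=A\Gamma_-$. The first expression decreases rapidly above the diagonal, and the second below it. Hence $A'\in\cR$ and $A=A'(H-\la_j)$. Since $(H-\la_j)\cN=\cN$, the operator $A'$ annihilates $\cN$ again, and we can continue with the next energy.
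\end{proof}

\subsection{Conjugation to a Laurent operator}

We now use the channels $0,1,\dots,r$. We regard $\cN$ as lying in channel $0$, and $\cN^0$ in the others; thus $\Sigma_0=\emptyset$.

\begin{prop}\label{unitary}
There is a unitary $V\in\cG$ which agrees with $W$ on $\cN^0$.
\end{prop}
\begin{proof}
We claim that $W^*W-I=Z_1+Z_2^*$, where $Z_1,Z_2\in\cR$ annihilate $\cN^0$.

Consider first a diagonal entry $W_j^*W_j-I$. Its mode $\nu=0$ is $\|\sigma_{W_j}(\cdot,t)\|_{L^2}^2-1$, which is flat on $\Sigma_j$. For $\nu\ne0$, the distance between $\Sigma_j$ and $e^{2\pi i\nu\cdot\xi}\Sigma_j$ is at least $c\ip\nu^{-\omega}$, by \eqref{dioph} and \eqref{dioph2}. Split $\sigma^\nu$ by a cutoff which equals $0$ near the first set and $1$ near the second. The derivatives of these cutoffs grow polynomially in $\nu$, so both parts sum to elements of $\cR$.

For $i\ne j$ choose $g\in C^\infty(\R,\R)$ equal to $0$ near $\la_j$ and to $1$ near $\la_i$. Write
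\[
W_i^*W_j=W_i^*\big(g(H)W_j\big)+\big((1-g)(H)W_i\big)^*W_j .
\]
Since $g(H)\in\cR\,(H-\la_j)^k$ and $(1-g)(H)\in\cR\,(H-\la_i)^k$ for all $k$, this is a splitting of the required kind. The claim follows.

By self-adjointness we may take $Z_1=Z_2$. Let $\chi=\diag(\chi_j)$, where $0\le\chi_j\le1$ is smooth and equals $1$ near $\Sigma_j$. Put $Z=L(\chi)Z_1L(\chi)$. If the supports of the $\chi_j$ are small, then $\sup_x\|Z_x\|<1/2$, because the symbol of $Z_1$ vanishes on the $\Sigma_j$. Define
\[
X=WL(\chi)\big(I-(I+Z+Z^*)^{-1}Z\big).
\]
On $\cN^0$ we have $L(\chi)=I$ and $Z=0$. Hence, on $\cN^0$, $X=W$ and
\[
X^*W=\big(I-Z^*(I+Z+Z^*)^{-1}\big)(I+Z+Z^*)=I+Z=I .
\]
So the skew-adjoint operator $J=\left(\begin{smallmatrix}0&X\\-X^*&0\end{smallmatrix}\right)$ preserves $\cN\oplus\cN^0$ and satisfies $J^2=-I$ there. On this space $V=\exp(\frac\pi2J)$ equals $J$.
\end{proof}

Fix a real number $\la_\infty$ far from the spectrum of $H$ and from the ranges of the $e_j$. In \eqref{f} we always modify $\ell_0$ near $\la_\infty$ so that $\ell(\la_\infty)=0$. Put
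\[
H'=V^*(H\oplus\la_\infty I)V,\qquad H^0=L(\la_\infty\oplus e).
\]
Let $\cJ$ be the $*$-algebra of all $Y\in\cR$ such that both $Y$ and $Y^*$ annihilate $\cN^0$. Let $\cS_0$ be the space of smooth functions whose $j$-th channel is flat on $\Sigma_j$. It is dense in $l^2$, and $\cJ\cS\subset\cS_0$. Flatness is preserved under multiplication by a function whose derivatives have singularities of finite order. Hence $\cS_0$ is invariant under $q(H^0)^{\pm1}$, $f(H^0)^{\pm1}$ and $\ell(H^0)$, and so is $\cJ$, from both sides.

The self-adjoint operators $H'$ and $H^0$ agree on $\cN^0$ and preserve it. Therefore $Y:=H'-H^0$ and $q(H')-q(H^0)$ belong to $\cJ$. Dividing the second difference by $q(H^0)$, and by $q(H')$ with the help of Lemma \ref{divide}(b), we get
\[
q(H')=(I+Y')q(H^0),\quad Y'\in\cJ,\qquad\qquad q(H^0)=(I+Y'')q(H'),\quad Y''\in\cR .
\]
Both $q(H')$ and $q(H^0)$ are self-adjoint and injective on $l^2$, so they have dense range. Thus $I+Y''$ is the inverse of $I+Y'$, and it lies in $I+\cJ$. Consequently,
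\begin{equation}\label{divJ}
q(H')\cJ=\cJ q(H')=q(H^0)\cJ=\cJ q(H^0)=\cJ,\qquad q(H')\cS_0=q(H^0)\cS_0=\cS_0 .
\end{equation}

\begin{prop}\label{normal}
Let $f$ be as in \eqref{f}, with $\Re\alpha_j>-1/2$. Then $\cS$ lies in the domain of $|f|^{1/2}(H')$, so that the matrix of $f(H')$ is defined, and
\[
f(H')=(I+Y_f)f(H^0),\qquad Y_f\in\cJ,\quad I+Y_f\in\cG .
\]
The exponents of $I+Y_f$ can be chosen with total trace $\int\ell\,dN-\sum_j\int_\T\ell\circ e_j$, where $\int_\T$ denotes the mean over $\T$.
\end{prop}
\begin{proof}
We use double operator integrals. For a function $F(\la,\la')$, cut off outside a large square, put
\[
F[A]=\iint\widehat F(s,s')\,e^{isH'}Ae^{is'H^0}\,ds\,ds' .
\]
Then $(F_1F_2)[A]=F_1[F_2[A]]$ and $(g_1\otimes g_2)[A]=g_1(H')Ag_2(H^0)$. For $A\in\cR$, the integral converges in any prescribed seminorm of $\cR$ if $F$ has sufficiently many derivatives.

By \eqref{divJ} there are $Y_k\in\cJ$ with $Y_0=Y$ and $Y_k=q(H')Y_{k+1}q(H^0)$. The function
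\[
F_k(\la,\la')=q(\la)^kq(\la')^k\,\frac{f(\la)-f(\la')}{(\la-\la')f(\la')}
\]
has any given number of derivatives once $k$ is large, because this is true of $q^kf^{\pm1}$. For each $l$, the operator $F_k[Y_{k+l}]$ is independent of large $k$. Hence it belongs to $\cR$. Put $Y_f=F_k[Y_k]$. Then $Y_f=q(H')^lF_k[Y_{k+l}]q(H^0)^l$ for all $l$, so $Y_f\in\cJ$. Since $Y=(\la-\la')[I]$, multiplicativity gives
\[
q(H')^k(I+Y_f)\,(q^kf)(H^0)=(q^kf)(H')\,q(H^0)^k .
\]
By \eqref{divJ} and the injectivity of $q(H')$, we conclude that $f(H')=(I+Y_f)f(H^0)$ on $\cS_0$. Applying this also to $1/f$, we see that $f(H')\cS_0=\cS_0$. Interchanging $H'$ and $H^0$ produces an inverse of $I+Y_f$ in $I+\cJ$.

For $\psi\in\cS$, let $\psi_\epsilon\in\cS_0$ be obtained by cutting off $\epsilon$-neighborhoods of the $\Sigma_j$. The function $g=|f|^{1/2}$ is also of the form \eqref{f}, and $g(H^0)\psi_\epsilon$ converges in $l^2$. Hence so does $g(H')\psi_\epsilon$. As $g(H')$ is closed, the limit is $g(H')\psi$. Passing to the limit in $\ip{f(H')\psi_\epsilon,\psi'}$, with $\psi'\in\cS$, gives the identity of matrices.

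Finally let $S_s=I+Y_{e^{s\ell}}$ for $0\le s\le1$. By the formula for $F_k$, this is a $C^1$ path of invertible elements from $I$ to $I+Y_f$. Differentiation of $e^{s\ell}(H')=S_se^{s\ell}(H^0)$ on $\cS_0$ gives
\[
\dot S_0=\ell(H')-\ell(H^0),\qquad \dot S_s=\dot S_0S_s+[\ell(H^0),S_s-I].
\]
The first identity extends to $\cS$ as before. Since $\Tr(\ell(H^0)A)=\Tr(A\ell(H^0))$ for $A\in\cJ$, the second gives $\Tr(\dot S_sS_s^{-1})=\Tr\dot S_0$. The operators $H'$ and $H\oplus\la_\infty I$ have the same spectral distribution with respect to $\Tr$. So $\Tr\ell(H')=\int\ell\,dN$, and \eqref{path} finishes the proof.
\end{proof}

By \eqref{pure} and our choice of slopes,
\[
\ell\circ e_j=g_j+\log\vp_{\alpha_j,\beta_j,\tau_j}+\log\vp_{\alpha_j,-\beta_j,\bar\tau_j},
\]
where $g_j$ is smooth and the two logarithms have mean zero. We add $r$ identity channels and separate $\tau_j$ from $\bar\tau_j$ by Lemma \ref{split}. The rotations used there are absorbed in $V$, and we conjugate $Y_f,\cJ,\cN^0,\cS_0$ accordingly without renaming them. From now on each channel other than $0$ has one singular point, and flatness refers to that point. We have proved the following.

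\begin{cor}\label{FHform}
The family $f(H)$ is a Fisher--Hartwig operator with $G=\exp\int\ell\,dN$. More precisely, $f(H)\oplus I=S_1L(\vp)S_2$, where
\[
S_1=V(I+Y_f)L(b),\qquad S_2=V^*,\qquad \vp=1\oplus\bigoplus_{j=1}^r\diag(\vp_{\alpha_j,\beta_j,\tau_j},\,\vp_{\alpha_j,-\beta_j,\bar\tau_j}).
\]
The unitary $V$ does not depend on $f$. The smooth loop $b$ is block diagonal, and its $j$-th block is diagonal near $\Sigma_j$.
\end{cor}

\section{The limit theorem for Schr\"odinger operators}

Theorem \ref{main} identifies the order of magnitude only where $\Theta_1\Theta_2\ne0$, and even without singularities these functions can vanish \cite[Section 7]{EZ}. We exclude this for {\em sectorial} $f$, meaning that $\sup|\Im\ell|<\pi/2$ on an open interval containing the spectrum. This implies $|\Re\beta_j|<1/2$, and it includes all real $\ell$.

For $u,u'\in\cS'$ write $u'\equiv f[u]$ if
\[
\ip{u',\psi}=\ip{u,(\bar f(H)\oplus I)\psi}\qquad\text{for all }\psi\in V\cS_0 .
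\]
Since $\bar f(H)\oplus I$ maps $V\cS_0$ onto itself, these relations can be composed and inverted. By Corollary \ref{FHform},
\begin{equation}\label{equiv}
S_1g'\equiv f[Vg]\quad\text{whenever $g'=\vp g$ away from the singular points.}
\end{equation}
Given $u$, the vector $u'$ is unique modulo $V\cN^0$, a space which meets $\cS_\pm$ only in zero.

\begin{lem}\label{vanish}
Let $f$ be sectorial. Suppose that $u\in V\vp_\pm^{-1}\cS$ and $u'\in\cS_\mp$ have disjoint supports in $\Z$, and that $u'\equiv f[u]$. Then $u=0$.
\end{lem}
\begin{proof}
We take the upper signs; the other case is the same. Write $u=V\vp_+^{-1}\psi$. By \eqref{equiv} and uniqueness, $u'=S_1\vp_-\psi$. Therefore
\[
\mathfrak q(\psi):=\ip{b\vp_-\psi,\vp_+^{-1}\psi}+\ip{Y_fb\vp_-\psi,\vp_+^{-1}\psi}=\ip{u',u}=0 .
\]
We claim that $\mathfrak q(\psi_\epsilon)\to\mathfrak q(\psi)$, with $\psi_\epsilon$ as in the proof of Proposition \ref{normal}. The first term is the zeroth coefficient of $(\vp_+^{-1}\psi)^*b\vp_-\psi\in\cS_-$. As $b$ is diagonal near the singular points, this is a sum of smooth multiples of functions $(1-\tau/t)^{\delta-\bar\gamma}$. Here $\Re(\delta-\bar\gamma)\ge-2\max|\Re\beta_j|>-1$. So the first term is an absolutely convergent integral, and dominated convergence applies.

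For the second term let $\rho$ be the diagonal matrix with the entry $1$ in channel $0$ and $1-t/\tau$ in the channel of $\tau$. By flatness, $Y_f=L(\rho^k)^*AL(\rho^k)$ with $A\in\cR$, for any $k$. For large $k$ the functions $\rho^kb\vp_-$ and $\rho^k\vp_+^{-1}$ are bounded. So the second term is continuous in $\psi\in l^2$, and the claim follows.

Put $u_\epsilon=V\vp_+^{-1}\psi_\epsilon\in\cS$ and $\mathbf f=f(H)\oplus I$. Then $\ip{\mathbf fu_\epsilon,u_\epsilon}=\mathfrak q(\psi_\epsilon)\to0$. Sectoriality gives $|\mathbf f|^{1/2}u_\epsilon\to0$ in $l^2$. Since $\cS$ lies in the domain of $|\mathbf f|^{1/2}$, it follows that $\mathbf fu_\epsilon=S_1\vp_-\psi_\epsilon\to0$ in $\cS'$. Hence $\psi$ vanishes away from the singular points, and so $\psi=0$.
\end{proof}

\begin{thm}[Limit theorem for Schr\"odinger operators]\label{schr}
Let $\la_1,\dots,\la_r$ be distinct regular energies of $H$. Let $f$ be given by \eqref{f}, where $\Re\alpha_j>-1/2$ and no $\alpha_j\pm\beta_j$ is a negative integer.
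\begin{itemize}
\item[(a)] Uniformly in $x$, and in the sense of Theorem \ref{main},
\begin{multline*}
D_n(f(H);x)\sim e^{n\int\ell\,dN}\sum_{k,k'}\ \prod_{j=1}^r\Big(\tau_j^{(k_j+k_j')n}\,n^{2\alpha_j^2-(\beta_j+k_j)^2-(\beta_j+k_j')^2}\\
\times B(\alpha_j,\beta_j+k_j)B(\alpha_j,\beta_j+k_j')\Big)\sum_{l\ge0}\frac{E_{k,k',l}(x,x+n\xi)}{n^l}.
\end{multline*}
The sum is over $k,k'\in\Z^r$ with $\sum k_j=\sum k_j'$. The coefficients are smooth, and each $E_{k,k',0}(x,y)$ is a function of $x$ times a function of $y$.
\item[(b)] If all $|\Re\beta_j|<1/2$, then \eqref{intro-amo} holds with $\varepsilon=\min\{1,\,2-4\max|\Re\beta_j|\}$.
\item[(c)] If $f$ is sectorial, then $\Theta_1$ and $\Theta_2$ have no zeros on $\X$.
\end{itemize}
\end{thm}
\begin{proof}
For (a), apply Theorem \ref{main} to Corollary \ref{FHform}, with the shifts $k_j$ at $\tau_j$ and $-k_j'$ at $\bar\tau_j$, and note that $B$ is even in $\beta$. A nonzero $(k,k')$ has at least two nonzero entries. Each of them lowers the real part of the exponent by at least $1-2\max|\Re\beta_j|$, which gives (b). Part (c) follows from Lemma \ref{zero}, \eqref{equiv} and Lemma \ref{vanish}.
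\end{proof}

\section{Special cases and additional remarks}

\subsection{The almost Mathieu operator}

We need two published results on the Schr\"odinger cocycle of \eqref{H}. Its rotation number is $(1-N(\la))/2$.

First, an analytic $SL(2,\R)$ cocycle over a diophantine $\xi$ which is sufficiently close to a constant is analytically conjugate to a constant, provided that twice its rotation number is diophantine with respect to $\xi$. The required closeness does not depend on the rotation number. This is Eliasson's theorem \cite{El}; see \cite{HA} for discrete time.

Second, for the almost Mathieu operator with diophantine $\xi$ and $|\kappa|<1$, the cocycle at every energy is analytically conjugate to one to which Eliasson's theorem applies \cite[Theorem 1.4]{AJ10}.

\begin{cor}\label{amo}
Let $H$ be the almost Mathieu operator with diophantine $\xi$ and $|\kappa|<1$. If
\begin{equation}\label{idsdioph}
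|e^{2\pi iN(\la)}-e^{2\pi i\nu\xi}|\ge c\ip\nu^{-\omega}\qquad(\nu\in\Z)
\end{equation}
for some $c,\omega>0$, then $\la$ is regular. Thus Theorem \ref{schr} applies, for all phases, whenever the $N(\la_j)$ belong to an explicit subset of $[0,1]$ of full measure.
\end{cor}
\begin{proof}
A conjugacy changes twice the rotation number by an element of $\xi\Z+\Z$. So the cocycle is conjugate to a constant, and by \eqref{idsdioph} this constant is elliptic. An eigenvector gives a solution \eqref{bloch} with $\phi(x+1)=\pm\phi(x)$. In the case of the minus sign, we multiply $\phi$ by $e^{i\pi x}$ and $\tau$ by $e^{i\pi\xi}$. Then $\tau^2\in e^{\pm2\pi iN(\la)+2\pi i\xi\Z}$, which gives \eqref{dioph2}.
\end{proof}

The same proof covers small analytic potentials with any number of frequencies. By the almost reducibility theorem \cite{Av,Ge}, it also covers the subcritical energies of any analytic one-frequency potential.

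\subsection{Counting statistics and R\'enyi entropies}

Let $\la_1$ be regular, and let $\Pi_n$ be the section $P_n\chi_{(-\infty,\la_1)}(H_x)P_n$ of the Fermi projection. The determinant below is the generating function of the number of fermions on $n$ consecutive sites. The R\'enyi entropy of these sites is
\[
\mathcal E_m=\frac1{1-m}\log\det\big(\Pi_n^m+(P_n-\Pi_n)^m\big).
\]
For $v=0$ these quantities are studied in \cite{JK,IA}.

\begin{cor}\label{fcs}
For $|\Re\beta|<1/2$ there are smooth functions $\Theta_1,\Theta_2$ without zeros such that, with $\varepsilon=\min\{1,2-4|\Re\beta|\}$,
\[
\det\big(P_n+(e^{2\pi i\beta}-1)\Pi_n\big)=e^{2\pi i\beta N(\la_1)n}\,n^{-2\beta^2}B(0,\beta)^2\big(\Theta_1(x)\Theta_2(x+n\xi)+O(n^{-\varepsilon})\big).
\]
For each integer $m\ge2$ there are $s_1,s_2\in C^\infty(\X,\R)$ such that
\[
\mathcal E_m=\frac{m+1}{6m}\log n+s_1(x)+s_2(x+n\xi)+O(n^{-2/m}).
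\]
\end{cor}
\begin{proof}
Apply Theorem \ref{schr} to the sectorial function $e^{-i\pi\beta\sgn(\la-\la_1)}$ and multiply by $e^{i\pi\beta n}$. For the entropy use $z^m+(1-z)^m=\prod_\beta(1+(e^{2\pi i\beta}-1)z)$, where $m\beta$ runs from $-\frac{m-1}2$ to $\frac{m-1}2$ in unit steps.
\end{proof}

\subsection{Lenard's problem in a quasi-periodic potential}

Consider the XX chain
\[
\tfrac12\sum_j\big(\sigma_j^1\sigma_{j+1}^1+\sigma_j^2\sigma_{j+1}^2+(v(x+j\xi)-\la_1)\sigma_j^3\big),
\]
which also describes impenetrable lattice bosons in the potential $v$. By \cite{LSM}, its ground state correlation $\ip{\sigma_0^1\sigma_n^1}$ equals, up to sign,
\[
\mathcal C_n(x)=\det\big(\sgn(H_x-\la_1)(j+1,k)\big)_{j,k=0}^{n-1}.
\]
This is twice the one-particle density matrix of the bosons. For $v=0$ it decays like $n^{-1/2}$ \cite{Mc}.

\begin{thm}\label{lenard}
If $\la_1$ is regular, there are strictly positive $C_1,C_2\in C^\infty(\X)$ such that
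\[
|\mathcal C_n(x)|=\frac{C_1(x)\,C_2(x+n\xi)}{\sqrt n}+O(n^{-3/2})
\]
uniformly in $x$. In particular, this holds for the almost Mathieu potential with diophantine $\xi$ and $|\kappa|<1$, for all phases and almost every particle density.
\end{thm}
\begin{proof}
Put $h(\la)=\la-\la_1$ and $\mathsf s=\sgn h$. The functions $\mathsf s$, $h$, $|h|$ have the form \eqref{f}, with $(\alpha,\beta)=(0,\frac12)$, $(\frac12,\frac12)$, $(\frac12,0)$. We have $\mathcal C_n(x)=D_n(A;x+\xi)$ for $A=\mathsf s(H)U^{-1}$.

Apply Corollary \ref{FHform} to $\mathsf s$, and write $\vp=\vp'm$ with $m=\diag(1,-t/\tau_1,1)$. Then
\[
A\oplus I=S_1L(\vp')S_2',\qquad S_2'=L(m)V^*(U^{-1}\oplus I).
\]
The operator $S_2'$ is the product of a conjugate of $V^*$ and a loop with constant unimodular determinant. So $S_2'\in\cG$ and $|G|=1$. Both singular channels of $\vp'$ have $\alpha=0$ and $\beta=-\frac12$. The exponents in Theorem \ref{main} are therefore $-\frac12-2k^2$, $k\in\Z$, and $B_0\ne0$. It remains to show that $\Theta_1$ and $\Theta_2$ have no zeros. We reduce both statements to Lemma \ref{vanish} for the positive function $|h|$.

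With $\rho$ as in the proof of that lemma, put $\mathcal V^a=V\rho^a\cS\subset\cS_+$. The elements of $\cJ$ map $\rho^a\cS$ into $\cS_0\subset\rho^a\cS$. Hence the factors $I+Y_f$ and $L(b)$ in Corollary \ref{FHform} map $\rho^a\cS$ onto itself. Taking $f=h$, we see that $\mathbf h=(H-\la_1)\oplus I$ maps $\mathcal V^{-1/2}$ onto $\mathcal V^{1/2}$. For $f=|h|$, the space $V\vp_+^{-1}\cS$ of Lemma \ref{vanish} is $\mathcal V^{-1/2}$.

Suppose that $\Theta_1$ has a zero. Lemma \ref{zero} and \eqref{equiv} give $0\ne z\in\mathcal V^{1/2}$ and $z'\equiv\mathsf s[z]$ with the following supports. The vector $z'$ is supported in $j<0$. The vector $z$ is supported in $j\ge-1$ in channel $0$, and in $j\ge0$ in the other channels. Write $z=\mathbf hu$ with $u\in\mathcal V^{-1/2}$. On $j\le-1$, channel $0$ of $u$ agrees with a solution of $Hu=\la_1u$. It tends to zero at $-\infty$, so it vanishes there. Thus $u$ is supported in $j\ge0$, and $z'\equiv|h|[u]$. Lemma \ref{vanish} gives $u=0$, a contradiction.

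Suppose that $\Theta_2$ has a zero. Now we obtain $0\ne u=S_1\vp'_+\psi\in\mathcal V^{-1/2}$, supported in $j\ge0$, and a vector $z$ with $u\equiv\mathsf s[z]$. This $z$ is supported in $j\le-2$ in channel $0$, and in $j\le-1$ in the other channels. Then $\mathbf hz$ is supported in $j<0$, and $\mathbf hz\equiv|h|[u]$. Again Lemma \ref{vanish} gives $u=0$.
\end{proof}

\subsection{The need for an arithmetic condition on the energies}

For real $s\ne0$, and with $\Pi_n$ formed at the energy $\la$, put
\[
\Phi_n(\la)=\log\det\big(P_n+(e^s-1)\Pi_n\big)-snN(\la).
\]
By Corollary \ref{fcs}, $\Phi_n(\la)=\frac{s^2}{2\pi^2}\log n+O(1)$ if $\la$ is regular.

\begin{prop}\label{baire}
Let $H$ be the almost Mathieu operator with diophantine $\xi$ and $0<|\kappa|<1$, and fix $x$ and $s$. Then $\liminf_{n\to\infty}|\Phi_n(\la)|/\log n=0$ for all $\la$ in a dense $G_\delta$ subset of the spectrum.
\end{prop}
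\begin{proof}
The operator $H_x$ has no eigenvalues \cite[Theorem 1.3]{AJ10}, so each $\Phi_n$ is continuous. If $\la$ is an endpoint of a gap, the Fermi projection is a smooth function of $H$. Then $\Phi_n(\la)=O(1)$, by Theorem \ref{schr} with $r=0$. These endpoints are dense in the spectrum, which is a Cantor set \cite{AJ09}. They all belong to the $G_\delta$ set $\bigcap_m\bigcup_{n\ge m}\{\la:|\Phi_n(\la)|<\sqrt{\log n}\}$.
\end{proof}

We do not know the weakest arithmetic condition under which the leading term \eqref{intro-amo} holds, nor what replaces it at the critical coupling $|\kappa|=1$.

\end{document}
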